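\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\q}[1]{\mathcal{#1}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pv}{p.v.}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}

\title[Self-similar solutions of arbitrary size to mKdV]{Complete asymptotics in Fourier space for self-similar solutions of arbitrary size to the modified Korteweg-de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
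\subjclass[2020]{35C06 (primary), 35Q53, 34M55, 34E05}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We describe the Fourier transform of every real self-similar solution to the modified Korteweg-de Vries equation which has a limit at time zero, focusing or defocusing. The two term asymptotics found by Correia, C\^ote and Vega for small solutions are shown to hold on the whole range of admissible initial data, which we determine. The amplitude is an explicit function of the data, and the remainder has an optimal decay rate.

These asymptotics are the beginning of a full expansion at high frequencies, which carries all the phases $e^{i\xi^3/n^2}$, with explicit leading coefficients. At low frequencies we obtain an expansion which converges everywhere. When the initial datum is a Dirac mass, the Fourier transform is an entire function.
\end{abstract}

\maketitle

\section{Introduction}

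This paper deals with real valued solutions to the modified Korteweg-de Vries equation
\begin{equation} \label{mkdv} \tag{mKdV}
\partial_t U + \partial_x^3 U + \e\, \partial_x (U^3) = 0,
\end{equation}
in both the focusing case $\e=1$ and the defocusing case $\e=-1$. A function of the self-similar form $U(t,x) = t^{-1/3} V(t^{-1/3}x)$ solves \eqref{mkdv} for $t>0$ exactly when
\begin{equation} \label{painleve}
V'' = \frac13\, y V - \e V^3 + \alpha
\end{equation}
for some $\alpha \in \R$. We call \emph{profile} a real solution $V \in C^2(\R)$ to \eqref{painleve}. We say that $V$ \emph{has a trace} if $U(t)$ converges in $\q D'(\R)$ as $t \to 0^+$. Such solutions govern the long time behavior of small solutions to \eqref{mkdv} \cite{HN01}. They also describe the formation of corners and spirals in a flow of plane curves which models the boundary of a vortex patch \cite{GP92,PV07}.

\medskip

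Up to scaling, \eqref{painleve} is the Painlev\'e II equation, and a lot is known in physical space. For $\alpha=0$ we refer to Hastings and McLeod \cite{HM80} and Deift and Zhou \cite{DZ95}, and to Baik, Buckingham, DiFranco and Its \cite{BBDI09} for the value of $\int V$. For $\alpha \ne 0$, Dai and Hu \cite{DH17} proved connection formulas for a family of bounded profiles, the Ablowitz-Segur solutions, and Kokocki \cite{Ko20} computed their integrals. Using this family, Dunst and Kokocki \cite{DK21} solved the defocusing equation with large data of the form $c\,\delta_0 + c' \pv(1/x)$, and in \cite{KD21} they constructed spirals in the focusing case.

The description in Fourier space is due to Correia, C\^ote and Vega \cite{CCV20}. Set $\hat V(\xi) = \int e^{-iy\xi} V(y)\,dy$, and let $Z^k$ be the space of functions such that $z(-\xi) = \overline{z(\xi)}$ and
\[
\| z \|_{Z^k} := \sup_{\xi>0} \Big( (1+\xi^k) |z(\xi)| + (1+\xi^{k+1}) |z'(\xi)| \Big) < +\infty.
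\]
Their main theorem states that if $\alpha$ and $c = \int V$ are \emph{small}, there is a profile such that $e^{-i\xi^3} \hat V$ is the sum of two explicit terms and of a remainder in $Z^k$, for $\frac12 < k < \frac47$. The amplitude $A$ of the first term is defined implicitly from $(c,\alpha)$. This result underlies the study of the flow near self-similar solutions in \cite{CCV21,CC22,CC24}. It was recently extended to other equations, again at small amplitude, by Correia, Pereira and Santos \cite{CPS25}. To our knowledge it is still the best result for \eqref{mkdv}. Three questions are raised in \cite{CCV20}: how large a profile can be, how to compute $A$, and how the expansion continues at high and low frequencies.

\medskip

We answer these three questions. The admissible parameters form a strip,
\[
\Omega_{1} = \Big\{ (c,\alpha) \in \R^2 : |c| < \frac{\pi}{\sqrt2} \Big\}, \qquad
\Omega_{-1} = \Big\{ (c,\alpha) \in \R^2 : |3\pi\alpha| < \frac{\pi}{\sqrt2} \Big\}.
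\]
For $(c,\alpha) \in \Omega_\e$, let $\zeta = c + 3\pi i \alpha$ and
\begin{equation} \label{def:kappa}
\kappa = \frac{\sin(\zeta/\sqrt2)}{\cos(c/\sqrt2)} \quad \text{if } \e=1, \qquad
\kappa = \frac{\sinh(\zeta/\sqrt2)}{\cosh(c/\sqrt2)} \quad \text{if } \e=-1.
\end{equation}
Then $1+\e|\kappa|^2>0$, and we define
\begin{equation} \label{def:A}
b = \frac{1}{2\pi} \ln(1+\e|\kappa|^2), \qquad
A = \sqrt2\, \kappa\, e^{-\pi b/2}\, 24^{-ib}\, \Gamma(1+ib).
\end{equation}
As $|\Gamma(1+ib)|^2 = \pi b/\sinh(\pi b)$, there holds $|A|^2 = 4\pi\e b$. Fix a smooth function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,+\infty)$.

\begin{thm} \label{th1}
Let $\e \in \{\pm1\}$.
\begin{enumerate}
\item A profile $V$ has a trace if and only if it is bounded. In that case the limit $c = \lim_{L\to+\infty} \int_{-L}^L V$ exists, and $U(t) \to c\,\delta_0 - 3\alpha \pv(1/x)$ as $t \to 0^+$. The map $V \mapsto (c,\alpha)$ is a bijection from the set of bounded profiles onto $\Omega_\e$.
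\item For every $(c,\alpha) \in \Omega_\e$, the corresponding profile satisfies
\begin{equation} \label{asymp}
\forall \xi>0, \quad e^{-i\xi^3} \hat V(\xi) = \chi(\xi) e^{ia\ln\xi} \Big( A + B e^{2ia\ln\xi}\, \frac{e^{-i\frac89 \xi^3}}{\xi^3} \Big) + z(\xi),
\end{equation}
where $A$ is given by \eqref{def:A}, $z(0^+) = c+3\pi i\alpha$, and
\begin{equation} \label{def:aB}
a = -\frac{3\e}{4\pi}|A|^2, \qquad B = \frac{3\sqrt3\, i\e}{32\pi}\, 3^{-3ia} A^3.
\end{equation}
Let $k=3/2$ if $\alpha \ne 0$, and $k=3$ if $\alpha=0$. Then $\|z\|_{Z^k} \le C|A|$, where $C$ is uniform on compact subsets of $\Omega_\e$. Unless $V=0$, $z \notin Z^{k'}$ for any $k'>k$.
\item The map $(c,\alpha) \mapsto A$ is a real analytic diffeomorphism from $\Omega_\e$ onto $\C$.
\end{enumerate}
\end{thm}

Formula \eqref{asymp} follows from a finer description. For $n \in \ZZ$, denote
\begin{equation} \label{def:dn}
d_n = \frac{|n|-1}{2} \quad \text{if $n$ is odd}, \qquad d_n = \frac{|n|+1}{2} \quad \text{if $n$ is even}.
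\end{equation}

\begin{thm} \label{th2}
Let $V$ be the bounded profile with parameters $(c,\alpha) \in \Omega_\e$.
\begin{enumerate}
\item \emph{(High frequencies)} There exist constants $A_{n,j}$ such that for all $N,\ell \in \N$ and $\xi \ge 1$,
\begin{equation} \label{high}
\partial_\xi^\ell \Big( \hat V(\xi) - \sum_{\substack{n \ge 1,\ j \ge 0 \\ d_n + j < N}} A_{n,j}\, e^{i\xi^3/n^2}\, \xi^{ina - 3(d_n+j)} \Big) = O(\xi^{-3N+2\ell}).
\end{equation}
With $\omega = i\e A^2/(96\pi)$, the leading coefficients are
\begin{equation} \label{An0}
A_{n,0} = \begin{cases}
n^{-1/2-ina}\, A\, (n^3\omega)^{(n-1)/2} & \text{if $n$ is odd,} \\
8\sqrt{3\pi}\, e^{-i\pi/4}\, \alpha\, n^{2-ina}\, (n^3\omega)^{n/2} & \text{if $n$ is even.}
\end{cases}
\end{equation}
If $\alpha=0$, then $A_{n,j}=0$ for all even $n$.
\item \emph{(Low frequencies)} There exist entire functions $E_0,E_1,E_2$ such that
\begin{equation} \label{low}
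\forall \xi>0, \quad \hat V(\xi) = E_0(\xi) + \xi^{3/2} E_1(\xi^3) + \xi^3 \ln\xi\; E_2(\xi^3),
\end{equation}
with $E_0(0) = c+3\pi i\alpha$ and $E_1(0) = 8\sqrt{3\pi}\, e^{-3i\pi/4} a \alpha$. If $\alpha=0$, then $\hat V$ is the restriction to $\R$ of an entire function.
\end{enumerate}
\end{thm}

\begin{nb}
If $\alpha \ne 0$ then $A \ne 0$. So every phase $\xi^3/n^2$ does occur in \eqref{high}, and $\hat V''$ is unbounded near $0^+$. The two terms in \eqref{asymp} correspond to $n=1$ and $n=3$. The exponent $k=3/2$ is dictated by $n=2$.
\end{nb}

\begin{nb}
The existence part of Theorem \ref{th1}(1) is not new. The profiles are the Ablowitz-Segur solutions, and for $\e=-1$ their trace was found in \cite{DK21}. Our contribution to (1) is a proof, by ODE arguments, that no other profile has a trace. (For the isomonodromic approach to the asymptotics of general solutions, see Kapaev \cite{Ka92}.) A threshold $|c|<\pi/2$ is conjectured in \cite{CCV20} when $\alpha=0$. With the normalization \eqref{painleve} it is $\pi/\sqrt2$ if $\e=1$, whatever $\alpha$ is, and $c$ is unrestricted if $\e=-1$. For $\alpha=0$ this agrees with \cite{BBDI09}.
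\end{nb}

\begin{nb}
A profile whose Fourier transform is bounded and has limits at $0^\pm$ has a trace. Hence Theorem \ref{th1} covers the small profiles of \cite{CCV20}. Some of our constants differ from those printed in the arXiv version of that paper. The factors of $\alpha$ in the trace and in $z(0^+)$ are the ones imposed by \eqref{painleve} and our Fourier convention. The constant $a$ carries the sign $\e$, as in \cite[Section 5.1]{CCV20}. Finally, $B$ is a multiple of $A^3$ rather than $|A|^2A$, with another numerical factor. This can be checked formally on the equation $(e^{-i\xi^3}\hat V)' = -3i\e e^{-i\xi^3} \widehat{V^3}$. The stationary point where the three frequencies equal $\xi/3>0$ contributes $\frac{\sqrt3\,\e}{4\pi\xi} A^3 (\xi/3)^{3ia} e^{-8i\xi^3/9}$ to the right hand side, in accordance with \eqref{def:aB}.
\end{nb}

\section{Outlook of the proof}

\subsection{Change of variables and ansatz}

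The fixed point in \cite{CCV20} is set on the whole frequency line, and its only small parameter is the size of the solution. We work near $y=-\infty$ instead, where $1/|y|$ is small for solutions of any size. For $y<0$, let
\begin{equation} \label{variables}
y = -3\eta^2, \qquad s = 2\eta^3, \qquad V(y) = \eta^{-1/2} f(s) \qquad (\eta>0).
\end{equation}
Since $|ds/dy| = \eta$, equation \eqref{painleve} reads $V_{ss} + V_s/(3s) + V + \e\eta^{-2}V^3 = \alpha\eta^{-2}$, that is,
\begin{equation} \label{eq:f}
f'' + f = \q N(s,f) := \frac{\sqrt2\,\alpha}{s^{1/2}} - \frac{2\e f^3}{s} - \frac{5f}{36s^2}.
\end{equation}
For real $f$ and $Z = (f+if')/2$, this is equivalent to
\begin{equation} \label{eq:Z}
Z' + iZ = \frac i2\, \q N(s, Z+\bar Z).
\end{equation}
Given $g \in \C$, we look for an exact solution of the form
\begin{equation} \label{ansatz}
f(s) = \sum_{n\in\ZZ} F_n(s) e^{-in\theta(s)}, \qquad \theta(s) = s + b\ln s, \qquad b = 3\e|g|^2,
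\end{equation}
where $F_1 \to g$, and $F_n$ has size $s^{-d_n}$ and does not oscillate. (This $b$ will turn out to be the one in \eqref{def:A}.) The exponents \eqref{def:dn} fit the nonlinearity: if $n=n_1+n_2+n_3$ and exactly $m$ of the $n_i$ are even, then
\begin{equation} \label{dn}
1 + d_{n_1} + d_{n_2} + d_{n_3} - d_n = \frac{|n_1|+|n_2|+|n_3|-|n|}{2} + 2\Big\lfloor \frac m2 \Big\rfloor \in \N.
\end{equation}

In the Fourier integral, the $n$-th term of \eqref{ansatz} has phase $3\eta^2\xi - 2n\eta^3$. For $n \ge 1$ and $\xi>0$ it is stationary at $\eta=\xi/n$, with value $\xi^3/n^2$. This explains \eqref{high}.

For \eqref{low}, an asymptotic series in physical space is not enough. We need \eqref{ansatz} to converge, with $F_n$ holomorphic in a half plane, so that we can integrate the terms $n>0$ and $n<0$ along different complex rays. We also need Gevrey bounds on $F_0$. Both come from a contraction in an algebra of Laplace transforms. Such algebras are a standard tool in Borel summation, see Costin \cite{Co98}. Convergent representations of Painlev\'e transcendents of a similar nature were obtained by Yoshida \cite{Yo85}, Takano \cite{Ta90} and Bittmann \cite{Bi17}. We give a direct proof of the version that we use.

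Integrability enters only through the formulas of \cite{DH17,Ko20}, which are recalled in Theorem \ref{th:AS}. They provide bounded profiles and link $g$ to $(c,\alpha)$.

\subsection{Organisation of the proofs and notations}

Section \ref{sec:3} contains three linear lemmas. In Section \ref{sec:4} we expand a bounded profile at $\pm\infty$ and derive the expansions of $\hat V$ in terms of $g$. In Section \ref{sec:5} we classify the profiles with a trace, compute $g$, and conclude.

We write $\N=\{0,1,\dots\}$ and $\varphi^*(s) = \overline{\varphi(\bar s)}$. Powers and logarithms are principal. The letter $K \ge 2$ stands for an arbitrary bound on the size of the solution. The constants implicit in $\lesssim$ and $O$ may depend on $K$ and on the orders of expansion and of differentiation.

\section{Preliminary estimates} \label{sec:3}

Let $\Sigma = \{ p \in \C : \dist(p,[0,+\infty)) < 1/2 \}$. For $R \ge 1$, let $\q B_R$ be the Banach space of functions
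\[
\varphi(s) = \varphi(\infty) + \int_0^\infty e^{-sp} \check\varphi(p)\,dp, \qquad \Re s > R,
\]
where $\varphi(\infty) \in \C$, $\check\varphi$ is holomorphic on $\Sigma$, and
\[
\|\varphi\| := |\varphi(\infty)| + \frac{4\pi}{R} \sup_{p\in\Sigma}\, (1+R^2|p|^2) e^{-R|p|} |\check\varphi(p)| < +\infty.
\]

\begin{lem} \label{lem:alg}
\leavevmode
\begin{enumerate}
\item $\q B_R$ is a Banach algebra, $|\varphi(s)| \le \|\varphi\| = \|\varphi^*\|$, and $\|1/s\| = 4\pi/R$.
\item If $|\Im\lambda|>1/2$, then $\partial_s-\lambda$ has a right inverse $(\partial_s-\lambda)^{-1}$ on $\q B_R$, of norm at most $(|\Im\lambda|-1/2)^{-1}$.
\item The operator $\Lambda\varphi(s) = \int_1^\infty \varphi(\tau s)\tau^{-2}d\tau$ has norm at most $1$, and $(s^{-1}\Lambda\varphi)' = -s^{-2}\varphi$.
\item There exist $\varphi_j \in \C$ and $C=C(R)$ such that for $N \in \N$ and $\Re s \ge R+1$,
\[
\Big| \varphi(s) - \sum_{j<N} \varphi_j s^{-j} \Big| \le C^{N+1} N!\, \|\varphi\|\, |s|^{-N}.
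\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The product of two Laplace transforms is the transform of the convolution $\int_0^p \check\varphi(p')\check\psi(p-p')\,dp'$, which is holomorphic on the convex set $\Sigma$. The bound $\|\varphi\psi\| \le \|\varphi\|\|\psi\|$ then follows from
\[
\int_0^t \frac{d\tau}{(1+\tau^2)(1+(t-\tau)^2)} \le \frac{\pi}{1+t^2/4} \le \frac{4\pi}{1+t^2}, \qquad t=R|p|.
\]
The other claims are immediate, as $1/s$ is the transform of $1$ and $(1+t^2)e^{-t}$ is nonincreasing.

(2) The inverse maps $(\varphi(\infty),\check\varphi)$ to $(-\varphi(\infty)/\lambda, -\check\varphi/(p+\lambda))$.

(3) Replacing $\varphi$ by $\varphi(\tau\,\cdot)$ replaces $\check\varphi$ by $\tau^{-1}\check\varphi(\cdot/\tau)$. For $\tau \ge 1$ this does not increase the norm, by the same monotonicity. Also $s^{-1}\Lambda\varphi(s) = \int_s^\infty \varphi(t)t^{-2}dt$.

(4) Integrate by parts $N$ times in $p$. Cauchy's inequalities on discs of radius $1/4$ give $|\check\varphi^{(j)}(p)| \le C(R)\,4^j j!\, e^{Rp}\|\varphi\|$ for $p \ge 0$, which bounds the resulting terms.
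\end{proof}

The next lemma converts Gevrey bounds at infinity into a convergent expansion at frequency zero. It rests on the classical device of truncating a series near its least term.

\begin{lem}[Low frequencies] \label{lem:low}
Let $r_0 \ge 1$, and let $\psi$ be a continuous function such that
\[
\forall N\in\N,\ \forall r \ge r_0, \quad \Big| \psi(r) - \sum_{j<N} \psi_j r^{-1-3j/2} \Big| \le M C_0^N N!\, r^{-1-3N/2}.
\]
Then there is an entire function $E$ such that for $\lambda \in i\R\setminus\{0\}$,
\begin{equation} \label{laplace}
\int_{r_0}^\infty e^{-\lambda r}\psi(r)\,dr = E(\lambda) + \sum_{j \text{ odd}} \psi_j\, \Gamma(-3j/2)\, \lambda^{3j/2} - \log\lambda \sum_{j \text{ even}} \psi_j \frac{(-\lambda)^{3j/2}}{(3j/2)!}.
\end{equation}
Both series converge absolutely for all $\lambda\in\C$. On any disc, $E$ and the sums of the moduli of their terms are at most $CM$, where $C$ depends only on $C_0$, $r_0$ and the disc.
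\end{lem}

\begin{proof}
Letting $r\to\infty$ in the hypothesis gives $|\psi_j| \le MC_0^j j!$. Since $|\Gamma(-3j/2)| = \pi/\Gamma(1+3j/2)$ for odd $j$, the claims about the two series follow.

Let $L = \max(r_0,(2C_0)^{2/3})$, $t_j = L(j+1)^{2/3}$, and
\[
\tilde\psi(r) = \sum_{j \ge 0} \psi_j\, r^{-1-3j/2}\, \mathbf 1_{r \ge t_j}.
\]
For $t_{N-1} \le r<t_N$ we have $|\psi-\tilde\psi| \le MC_0^N N!\,(2C_0N)^{-N} \le M2^{-N}$. Hence $|\psi-\tilde\psi| \le 2M\,2^{-(r/L)^{3/2}}$ on $[r_0,+\infty)$, and the Laplace transform of $\psi-\tilde\psi$ is entire.

Since $|\psi_j|t_j^{-3j/2} \le M2^{-j}$, we may integrate $\tilde\psi$ term by term. The series expansion of the exponential integral \cite[(8.19.8) and (8.19.10)]{DLMF} gives
\[
\int_t^\infty \frac{e^{-\lambda r}}{r^{1+\gamma}}\,dr = t^{-\gamma} \sum_{m\in\N,\, m\ne\gamma} \frac{(-\lambda t)^m}{m!\,(\gamma-m)} +
\begin{cases}
\Gamma(-\gamma)\lambda^\gamma, & \gamma\notin\N, \\
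\frac{(-\lambda)^\gamma}{\gamma!} \big( \frac{\Gamma'}{\Gamma}(\gamma+1) - \ln t - \log\lambda \big), & \gamma\in\N.
\end{cases}
\]
Take $\gamma=3j/2$ and $t=t_j$, and multiply by $\psi_j$. The terms which are singular at $\lambda=0$ add up to the two series in \eqref{laplace}. What remains is an entire function bounded by $CM2^{-j}\ln(j+2)\,e^{|\lambda|t_j}$. As $t_j=o(j)$, this is summable, locally uniformly in $\lambda$.
\end{proof}

Let $\chi_0$ be a smooth function which vanishes for $\eta \le 1$ and equals $1$ for large $\eta$. For $n\in\ZZ\setminus\{0\}$ and $\mu\in\C$, define $T_{n,\mu}(y) = \chi_0(\eta)\eta^\mu e^{-2in\eta^3}$ for $y=-3\eta^2<0$, and $T_{n,\mu}(y)=0$ for $y \ge 0$.

\begin{lem}[High frequencies] \label{lem:high}
$\hat T_{n,\mu}$ is smooth and $\partial_\xi \hat T_{n,\mu} = 3i\,\hat T_{n,\mu+2}$. As $\xi\to+\infty$, $\hat T_{n,\mu}$ decays faster than any power if $n<0$. If $n>0$, it has an asymptotic expansion
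\[
\hat T_{n,\mu}(\xi) \sim \sqrt{12\pi}\, e^{-i\pi/4}\, n^{-\mu-1}\, \xi^{\mu+1/2}\, e^{i\xi^3/n^2} \Big( 1 + \sum_{j\ge1} \gamma_j(n,\mu)\, \xi^{-3j} \Big).
\]
These statements are locally uniform in $\mu$.
\end{lem}

\begin{proof}
We have $\hat T_{n,\mu}(\xi) = 6\int e^{i\Phi}\chi_0(\eta)\eta^{\mu+1}d\eta$ as an oscillatory integral, with $\Phi = 3\eta^2\xi-2n\eta^3$ and $\partial_\eta\Phi = 6\eta(\xi-n\eta)$. Integrations by parts for large $\eta$ show that it is smooth in $\xi$. The formula for the derivative follows from $-iy=3i\eta^2$.

Let $\xi \ge 1$, and let $\phi\in C_c^\infty(0,+\infty)$ be equal to $1$ on $[1/2,2]$. On the support of $1-\phi(n\eta/\xi)$ we have $|\partial_\eta^m (1/\partial_\eta\Phi)| \lesssim \eta^{-1-m}(\xi+\eta)^{-1}$. There, each integration by parts gains a factor $\eta^{-2}(\xi+\eta)^{-1}$, so this region contributes $O(\xi^{-N})$ for all $N$. This settles the case $n<0$. For $n>0$, setting $\eta=\xi t$ leaves us with
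\[
6\,\xi^{\mu+2} \int e^{i\xi^3(3t^2-2nt^3)}\, t^{\mu+1}\phi(nt)\,dt
\]
for large $\xi$. The only critical point in the support is $t=1/n$, with value $1/n^2$ and second derivative $-6$. We conclude by the stationary phase theorem \cite[Theorem 7.7.5]{Ho90}.
\end{proof}

\section{Asymptotics for $V$ and $\hat V$} \label{sec:4}

We first construct the solutions \eqref{ansatz}, for $g$ and $\alpha$ of any size.

\begin{prop} \label{prop:left}
Let $K \ge 2$. There exists $\rho=\rho(K) \ge 4\pi$, with $R := \rho^3 \ge 6K^2$, such that the following holds. For $g\in\C$ and $\alpha\in\R$ with $|g|,|\alpha| \le K$, there is a sequence $(G_n)\in\ell^1(\ZZ;\q B_R)$ with $G_{-n}=G_n^*$ and $G_1(\infty)=g$, such that \eqref{ansatz} with $F_n = (\rho/s)^{d_n}G_n$ defines a real solution $f=f^{g,\alpha}$ to \eqref{eq:f} on $(R,+\infty)$, and
\begin{equation} \label{Zg}
Z^{g,\alpha} := \frac{f+if'}{2} = g e^{-i\theta} + O(s^{-1/2}).
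\end{equation}
The map $(g,\alpha)\mapsto(G_n)$ is Lipschitz and vanishes at $(0,0)$. If $\alpha=0$, then $G_n=0$ for even $n$. Finally, for $n \ge 1$ the limit $f_{n,0} = \lim_{s\to+\infty} s^{d_n}F_n(s)$ is
\begin{equation} \label{fn0}
f_{n,0} = g\Big(\frac{\e g^2}{4}\Big)^{(n-1)/2} \quad (n \text{ odd}), \qquad
f_{n,0} = 4\sqrt2\,\alpha n \Big(\frac{\e g^2}{4}\Big)^{n/2} \quad (n \text{ even}),
\end{equation}
and
\begin{equation} \label{F0}
F_0(s) = \sqrt2\,\alpha\, s^{-1/2} (1-4b/s) + O(s^{-5/2}).
\end{equation}
\end{prop}

\begin{proof}
\emph{The system.} We look for $Z=\sum Z_n e^{-in\theta}$, so that $F_n = Z_n+Z_{-n}^*$. Let $D_n = \partial_s - in(1+b/s)$. To get \eqref{eq:Z}, it suffices to solve, for all $n$,
\begin{equation} \label{eq:Zn}
(D_n+i)Z_n = \frac i2 \q N_n, \qquad
\q N_n := \frac{\sqrt2\,\alpha}{s^{1/2}}\,\delta_{n0} - \frac{2\e}{s} \sum_{n_1+n_2+n_3=n} F_{n_1}F_{n_2}F_{n_3} - \frac{5F_n}{36s^2}.
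\end{equation}
Let $e_{-1}=1$, and $e_n=d_n$ for $|n|\ne1$. Our unknown is $w=(w_n)$, in the closed unit ball of $\ell^1(\ZZ;\q B_R)$, with
\[
Z_1 = g + \frac{\rho^2}{s} w_1, \qquad Z_n = \Big(\frac\rho s\Big)^{e_n} w_n \quad (n\ne1).
\]
Then $G_1 = G_{-1}^* = Z_1 + (\rho/s)w_{-1}^*$, and $G_n = w_n+w_{-n}^*$ for $|n|\ne1$. For $\rho \ge 4\pi$ and $R=\rho^3$, Lemma \ref{lem:alg} gives
\begin{equation} \label{rho}
\|\rho/s\| \le \|\rho^2/s\| \le 1, \qquad \|\rho^3/s\| = 4\pi.
\end{equation}
We call a function of $(w,g,\alpha)$ \emph{tame} if it is bounded and Lipschitz, with constants depending on $K$ but not on $\rho$. Thus $(G_n)$ is tame with values in $\ell^1(\ZZ;\q B_R)$.

\medskip

\emph{The modes $n\ne1$.} Equation \eqref{eq:Zn} holds as soon as
\begin{equation} \label{fp1}
w_n = \big(\partial_s - i(n-1)\big)^{-1} \Big[ \frac{e_n+inb}{s}\, w_n + \frac i2 \Big(\frac s\rho\Big)^{e_n} \q N_n \Big],
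\end{equation}
where
\[
\Big(\frac s\rho\Big)^{e_n} \q N_n = \frac{\sqrt2\,\alpha}{\rho^{1/2}}\,\delta_{n0} - \frac{2\e}{\rho} \sum \Big(\frac\rho s\Big)^{1+d_{n_1}+d_{n_2}+d_{n_3}-e_n} G_{n_1}G_{n_2}G_{n_3} - \frac{5}{36\rho^2} \Big(\frac\rho s\Big)^{2+d_n-e_n} G_n.
\]
By \eqref{dn}, all the exponents of $\rho/s$ on the right are integers, and they are nonnegative. The inverse in \eqref{fp1} has norm at most $2/|n-1|$, and $e_n+|nb| \lesssim |n-1|$. By \eqref{rho} and Young's inequality on $\ZZ$, the right hand side of \eqref{fp1}, seen as a sequence in $\ell^1$, is $\rho^{-1/2}$ times a tame function.

\medskip

\emph{The mode $n=1$.} When $n_1+n_2+n_3=1$, the number $d_{n_1}+d_{n_2}+d_{n_3}$ is an integer, and it vanishes only if all $|n_i|=1$. Hence
\[
\sum_{n_1+n_2+n_3=1} F_{n_1}F_{n_2}F_{n_3} = 3Z_1^2Z_1^* + \frac\rho s P_0
\]
with $P_0$ tame. Write $v=Z_1-g$, $J=\bar g v+gv^*$ and $\q Mv=-3i\e gJ$. Since $b=3\e|g|^2$ and $Z_1Z_1^*-|g|^2 = J+vv^*$, equation \eqref{eq:Zn} for $n=1$ becomes
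\begin{equation} \label{eq:v}
v' = \frac{\q Mv}{s} + \frac{\rho}{s^2}P, \qquad
P := -3i\e\,\frac s\rho\,(Jv+vv^*Z_1) - i\e P_0 - \frac{5i}{72\rho}G_1.
\end{equation}
Here $P$ is tame, because $v=(\rho^2/s)w_1$ and $(s/\rho)(\rho^2/s)^2 = \rho^3/s$.

The $\R$-linear operator $\q M$ is not small. However, $J^*=J$ implies $\q M^2=0$, and $\q M$ commutes with $\partial_s$, with $\Lambda$ and with multiplication by $1/s$. So by Lemma \ref{lem:alg}(3), \eqref{eq:v} holds if $v = (\rho/s)(\q M\Lambda^2P-\Lambda P)$, that is, if
\begin{equation} \label{fp2}
w_1 = \rho^{-1}(\q M\Lambda^2-\Lambda)P.
\end{equation}

\medskip

\emph{The fixed point.} For $\rho$ large enough depending on $K$, the right hand sides of \eqref{fp1} and \eqref{fp2} define a contraction of the unit ball, uniformly in $(g,\alpha)$. The fixed point is Lipschitz in $(g,\alpha)$, and is $0$ when $g=\alpha=0$. If $\alpha=0$, the contraction preserves the sequences which vanish for even $n$. Since $|\rho/s| \le \rho^{-2}$, the series $\sum Z_ne^{-in\theta}$ converges uniformly in a complex neighborhood of each real $s>R$. So it can be differentiated term by term, and it solves \eqref{eq:Z}. As $e_n \ge 1/2$, it satisfies \eqref{Zg}.

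\medskip

\emph{Proof of \eqref{fn0} and \eqref{F0}.} Applying $*$ to \eqref{eq:Zn} with index $-n$ gives $(D_n-i)Z_{-n}^* = -\frac i2\q N_n$. Therefore
\begin{equation} \label{eq:Fn}
(D_n^2+1)F_n = \q N_n.
\end{equation}
By Cauchy's inequalities, $F_n^{(m)} = O(s^{-d_n-m})$ as $s \to +\infty$. For $n \ge 0$, the terms of order $s^{-d_n}$ in \eqref{eq:Fn} give
\[
(1-n^2)f_{n,0} = \sqrt2\,\alpha\,\delta_{n0} - 2\e \sum f_{n_1,0}f_{n_2,0}f_{n_3,0}.
\]
By \eqref{dn}, the sum is over the triples of nonnegative indices with sum $n$, at most one of which is even. This recursion determines all the $f_{n,0}$ from $f_{1,0}=g$. In terms of the odd part $h_1$ and the even part $h_0$ of $\sum_{n\ge0}f_{n,0}X^n$, it reads
\[
(X\partial_X)^2h_1 = h_1+2\e h_1^3, \qquad (X\partial_X)^2h_0 = h_0+6\e h_1^2h_0-\sqrt2\,\alpha.
\]
The function $h_1 = gX/(1-\e g^2X^2/4)$ satisfies $(X\partial_Xh_1)^2 = h_1^2+\e h_1^4$. It follows that $h_1$ and $h_0=\sqrt2\,\alpha(1+2\e h_1^2)$ solve this system, and their Taylor coefficients are \eqref{fn0}. Lastly, \eqref{eq:Fn} with $n=0$ gives $F_0 = \sqrt2\,\alpha s^{-1/2} - 12\e|g|^2F_0/s + O(s^{-5/2})$, whence \eqref{F0}.
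\end{proof}

To a profile $V$ we associate $f$ and $Z=(f+if')/2$ by \eqref{variables}. We say that $V$ is \emph{oscillatory} if $Z$ is bounded as $s\to+\infty$.

\begin{lem} \label{lem:all}
\leavevmode
\begin{enumerate}
\item There exists $s_K>R$ with the following property. If a profile satisfies $|\alpha| \le K$ and $|Z(s_0)| \le K-1$ for some $s_0 \ge s_K$, then $f=f^{g,\alpha}$ on $(R,+\infty)$ for some $|g| \le K$.
\item If $\e=1$, every profile is oscillatory. If $\e=-1$, so is every profile such that $V=O(|y|^\beta)$ as $y\to-\infty$ for some $\beta<1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $s_K$ so that the error in \eqref{Zg} is at most $1$ for $s \ge s_K$. The map $g\mapsto\gamma = g\exp(-is_0-3i\e|g|^2\ln s_0)$ is a homeomorphism of the closed disc of radius $K$. Denote its inverse by $g(\gamma)$. The continuous map
\[
\gamma \mapsto Z(s_0) + \gamma - Z^{g(\gamma),\alpha}(s_0)
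\]
sends this disc to itself, so it has a fixed point by Brouwer's theorem. For the corresponding $g$, the solutions $f$ and $f^{g,\alpha}$ have the same Cauchy data at $s_0$.

(2) Consider
\[
\q E = 1 + \frac{f'^2+f^2}{2} + \frac{\e f^4}{2s} - \frac{\sqrt2\,\alpha f}{s^{1/2}} + \frac{5f^2}{72s^2}, \qquad
\q E' = -\frac{\e f^4}{2s^2} + \frac{\alpha f}{\sqrt2\, s^{3/2}} - \frac{5f^2}{36s^3}.
\]
If $\e=1$, the quartic terms have a favorable sign. If $\e=-1$, the assumption gives $f^2/s=O(s^{-\delta})$ for some $\delta>0$. In both cases, for large $s$, we have $1+f^2+f'^2 \le C\q E$ and $\q E' \le Cs^{-1-\delta'}\q E$ with $\delta'>0$. Hence $\q E$ is bounded.
\end{proof}

In particular, an oscillatory profile is bounded near $-\infty$ and satisfies
\begin{equation} \label{def:g}
f(s) = 2\Re\big( g\,e^{-is-3i\e|g|^2\ln s} \big) + o(1)
\end{equation}
for some $g$. This relation determines $|g|$, and then $g$, which we denote by $g(V)$. As $|Z|\to|g|$, we have $f=f^{g,\alpha}$ for every choice of $K>\max(|g|+1,|\alpha|)$.

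We next turn to $y\to+\infty$.

\begin{lem} \label{lem:right}
Let $V$ be a profile with $|\alpha| \le K$ and $|V| \le K$ on $[0,+\infty)$. There exist $R',y_0 \ge 1$, depending only on $K$, and $\varphi\in\q B_{R'}$ with $\|\varphi\| \le 2|\alpha|$ and $\varphi(t)=-\alpha+O(t^{-2})$, such that the function
\[
V_+(y) := \frac3y\,\varphi(t), \qquad t = 2e^{i\pi/4}(y/3)^{3/2},
\]
satisfies $|\partial_y^m(V-V_+)| \lesssim (|\alpha|+|V(y_0)|)\,e^{-y^{3/2}/7}$ on $[y_0,+\infty)$ for each $m\in\N$. Moreover $\Re t \ge R'+1$ on this interval.
\end{lem}

\begin{proof}
With $s=2(y/3)^{3/2}$, the function $3\varphi/y$ solves \eqref{painleve} if and only if
\[
\varphi_{ss} - \frac{\varphi_s}{s} + \frac{8\varphi}{9s^2} + \frac{4\e\varphi^3}{s^2} - \varphi = \alpha.
\]
In the variable $t=e^{i\pi/4}s$, this is
\[
(\partial_t^2+i)(\varphi+\alpha) = \partial_t\Big(\frac\varphi t\Big) + \frac{\varphi/9-4\e\varphi^3}{t^2}.
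\]
The roots $\pm e^{-i\pi/4}$ of $\lambda^2+i$ satisfy $|\Im\lambda|>1/2$. By partial fractions and Lemma \ref{lem:alg}(2), the operators $(\partial_t^2+i)^{-1}$ and $\partial_t(\partial_t^2+i)^{-1}$ are bounded on $\q B_{R'}$, uniformly in $R'$. Since $\|1/t\|=4\pi/R'$, for large $R'$ we get a solution by contraction in the ball $\|\varphi\| \le 2|\alpha|$. The equation and Lemma \ref{lem:alg}(4) show that $\varphi+\alpha=O(t^{-2})$.

The difference $\delta=V-V_+$, which may be complex valued, is bounded. It solves $\delta''=Q\delta$ with $Q = y/3-\e(V^2+VV_++V_+^2)$. Choose $y_0$ so large that $\Re t \ge R'+1$ and $\Re Q \ge y/4$ on $[y_0,+\infty)$. Then $(|\delta|^2)'' \ge \frac y2|\delta|^2$, while $h=e^{-y^{3/2}/3}$ satisfies $h'' \le \frac y2h$. So $|\delta|^2-|\delta(y_0)|^2h/h(y_0)$ is bounded, vanishes at $y_0$, and is convex wherever it is positive. It is therefore nonpositive, which gives $|\delta| \lesssim |\delta(y_0)|e^{-y^{3/2}/6}$. The equation then bounds $\delta''$, interpolation bounds $\delta'$, and differentiating the equation bounds the higher derivatives.
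\end{proof}

We can now compute the Fourier transform. By Lemma \ref{lem:all}, bounded profiles are oscillatory.

\begin{prop} \label{prop:fourier}
Let $V$ be a bounded profile, $g=g(V)$, and
\begin{equation} \label{Ag}
b=3\e|g|^2, \qquad a=-3b, \qquad A=\sqrt{12\pi}\,e^{-i\pi/4}\,2^{-ib}g.
\end{equation}
Let $K>\max(|g|+1,|\alpha|,\|V\|_{L^\infty})$ and $M=|g|+|\alpha|$. Then there exists $c\in\R$ such that
\begin{equation} \label{mean}
\int_{-L}^L V = c+O(L^{-3/4}) \quad \text{as } L\to+\infty,
\end{equation}
and the conclusions of Theorem \ref{th2} hold with these values of $c$, $a$ and $A$. The constants in \eqref{high}, each $A_{n,j}$, and the suprema of $E_0,E_1,E_2$ on any given disc are $O(M)$. Moreover $V$ has the trace $c\,\delta_0-3\alpha\pv(1/x)$.
\end{prop}

\begin{proof}
Let $r=-y=3(s/2)^{2/3}$, and let $r_0$ correspond to $s_0=R+2$. For $r \ge r_0$ we write $V=V_0+V_{\mathrm{osc}}$, where
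\[
V_0 = \eta^{-1/2}F_0 = \sqrt{\frac\rho2}\;\frac3r\,G_0(s), \qquad
V_{\mathrm{osc}} = \eta^{-1/2}(f_++f_-), \qquad f_\pm = \sum_{\pm n\ge1}F_ne^{-in\theta}.
\]
We have $\sum\|G_n\| \lesssim M$, so the Cauchy data of $V$ at $-r_0$ are $O(M)$. By \eqref{painleve} and Gronwall's lemma, $V$ and its derivatives are $O(M)$ on $[-r_0,y_0]$.

\medskip

\emph{Proof of \eqref{low} and \eqref{mean}.} With $S=2(L/3)^{3/2}$,
\begin{equation} \label{osc}
\int_{-L}^{-r_0} e^{-iy\xi}\,V_{\mathrm{osc}}\,dy = \sqrt2 \int_{s_0}^S e^{ir(s)\xi}\,s^{-1/2}\,(f_++f_-)\,ds.
\end{equation}
For $\Re s \ge s_0$ and $\Im s \le 0$, we have $\Im\theta = \Im s+b\arg s \le \frac12\Im s$, because $R \ge 2|b|$. Hence the series $f_+$ converges uniformly there, and $|f_+| \lesssim Me^{-|\Im s|/2}$.

In the integral of $f_+$, we replace $[s_0,S]$ by a segment of the ray $s_0+e^{-i\pi/4}\R_+$, followed by a vertical segment ending at $S$. On the vertical segment $|\Im r(s)| \lesssim S^{-1/3}|\Im s|$, so its contribution is $O(MS^{-1/2})$, locally uniformly in $\xi\in\R$. On the ray, $f_+$ decays exponentially while $|r(s)| \lesssim |s|^{2/3}$. So the integral over the full ray is an entire function of $\xi$, of size $O(M)$ on each disc. The same holds for $f_-$ with the conjugate contour. Thus \eqref{osc} converges locally uniformly on $\R$, at rate $L^{-3/4}$, to an entire function. This function is the Fourier transform of $V_{\mathrm{osc}}\mathbf 1_{y<-r_0}$.

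By Lemma \ref{lem:right}, the function $V\mathbf 1_{y \ge -r_0}-V_+\mathbf 1_{y>y_0}$ has an entire Fourier transform too. There remain $V_0\mathbf 1_{y<-r_0}$ and $V_+\mathbf 1_{y>y_0}$. They vanish if $\alpha=0$, and in that case $\hat V$ is entire. In general they are in $L^2$, and by Lemma \ref{lem:alg}(4) we can apply Lemma \ref{lem:low} to them, with $\lambda=-i\xi$ and $\lambda=i\xi$ respectively. From \eqref{F0} and Lemma \ref{lem:right},
\begin{equation} \label{tails}
V_0 = \frac{3\alpha}{r} + \frac{6\sqrt3\,a\alpha}{r^{5/2}} + O(r^{-4}), \qquad V_+ = -\frac{3\alpha}{y} + O(y^{-4}).
\end{equation}
So the two terms in $\ln\xi$ with $j=0$ cancel, and we obtain \eqref{low} with
\[
E_1(0) = 6\sqrt3\,a\alpha\,\Gamma(-3/2)\,e^{-3i\pi/4} = 8\sqrt{3\pi}\,e^{-3i\pi/4}a\alpha.
\]
Estimate \eqref{mean} follows from \eqref{tails} and from \eqref{osc} at $\xi=0$. Next, $V+3\alpha y^{-1}\mathbf 1_{|y|>1}$ is the sum of $V_{\mathrm{osc}}\mathbf 1_{y<-r_0}$ and of an integrable function. Its Fourier transform is therefore continuous, with value $c$ at $0$. The transform of $-3\alpha y^{-1}\mathbf 1_{|y|>1}$ is $6i\alpha\int_1^\infty \sin(y\xi)\,dy/y$, which tends to $3\pi i\alpha$ as $\xi\to0^+$. Hence $E_0(0)=c+3\pi i\alpha$.

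\medskip

\emph{Proof of \eqref{high} and \eqref{An0}.} Choose $\chi_0$ vanishing for $s \le s_0$. By Cauchy's inequalities for $G_0$ and $\varphi$, and by Lemma \ref{lem:right}, the smooth function $W=V-\chi_0V_{\mathrm{osc}}$ satisfies $|W^{(m)}| \lesssim M(1+|y|)^{-1-m}$ for all $m$. So $\hat W$ and its derivatives are $O(M\xi^{-N})$ on $[1,+\infty)$, for all $N$.

By Lemma \ref{lem:alg}(4), $F_n$ has an expansion $\sum_j f_{n,j}s^{-d_n-j}$, with $f_{n,j}=O(M)$. Given $N_1\in\N$, we write
\begin{equation} \label{decomp}
\chi_0V_{\mathrm{osc}} = \sum_{n\ne0,\ d_n+j<N_1} 2^{-inb-d_n-j} f_{n,j}\, T_{n,\mu_{n,j}} + W_1, \qquad \mu_{n,j} = -\frac12+ina-3(d_n+j).
\end{equation}
The part of $F_n$ which is left in $W_1$ is $O(M2^{-|n|/2}|s|^{-N_1})$ for $\Re s \ge R+1$, uniformly in $n$. The same bound holds for its derivatives on $[s_0,+\infty)$. Each derivative in $y$ costs at most a factor $C|n||y|^{1/2}$, so
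\[
|W_1^{(m)}| \lesssim M|y|^{-3N_1/2+m/2}.
\]
Given $N$ and $\ell$, we take $N_1$ so large that $\partial_y^{3N}(y^\ell W_1)$ is integrable. Then $\partial_\xi^\ell\hat W_1=O(M\xi^{-3N})$.

We apply Lemma \ref{lem:high} to the finite sum in \eqref{decomp}. This proves \eqref{high} for $\ell=0$, where $A_{n,j}$ is a linear combination of $f_{n,0},\dots,f_{n,j}$ and
\[
A_{n,0} = \sqrt{12\pi}\,e^{-i\pi/4}\,n^{-1/2-ina}\,(n^3/2)^{d_n}\,2^{-inb}f_{n,0}.
\]
Since $2^{-2ib}\e g^2/8=\omega$, formula \eqref{fn0} gives \eqref{An0}. If $\alpha=0$, the even modes vanish.

Lemma \ref{lem:high} also shows that $\partial_\xi^\ell\hat V=O(M\xi^{2\ell})$ for all $\ell$. Let $\q R_N$ be the difference in \eqref{high}. Then $\q R_{2N}=O(M\xi^{-6N})$ and $\q R_{2N}^{(2\ell)}=O(M\xi^{4\ell})$. The interpolation inequality
\[
\|h^{(\ell)}\|_\infty \lesssim \|h\|_\infty+\|h\|_\infty^{1/2}\|h^{(2\ell)}\|_\infty^{1/2} \quad \text{on } [\xi,\xi+1]
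\]
yields $\q R_{2N}^{(\ell)}=O(M\xi^{-3N+2\ell})$. The explicit finite sum $\q R_N-\q R_{2N}$ obeys the same bound, and \eqref{high} is proved.

\medskip

Finally, $\hat V$ is bounded, so $\hat U(t,\xi)=\hat V(t^{1/3}\xi)$ converges to $c+3\pi i\alpha\sgn\xi$ in $\q S'(\R)$. This is the Fourier transform of $c\,\delta_0-3\alpha\pv(1/x)$.
\end{proof}

\section{Classification of the self-similar solutions} \label{sec:5}

In this section we use the standard normalization
\[
V(y)=\sqrt2\,3^{-1/3}u(x), \qquad x=3^{-1/3}y, \qquad \nu=-3\alpha/\sqrt2,
\]
and we apply to $u$ the terms defined for $V$. Equation \eqref{painleve} becomes
\begin{equation} \label{PII}
u''=xu-2\e u^3-\nu,
\end{equation}
and
\begin{equation} \label{H}
H:=u'^2-xu^2+\e u^4+2\nu u \quad \text{satisfies} \quad H'=-u^2.
\end{equation}
When $\e=-1$ we also use the classical Hamiltonian variables of Painlev\'e II (see \cite{Ok86}),
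\[
p=u'+u^2+\frac x2, \qquad q=-u'+u^2+\frac x2,
\]
for which
\begin{equation} \label{pq}
p'=2up+\Big(\frac12-\nu\Big), \qquad q'=-2uq+\Big(\frac12+\nu\Big).
\end{equation}
They are exchanged by the symmetry $(u,\nu)\mapsto(-u,-\nu)$.

\subsection{Profiles with a trace}

\begin{lem} \label{lem:trap}
Let $\e=-1$ and $|\nu|<1/2$. A profile such that $p,q \le 0$ near $-\infty$ is oscillatory.
\end{lem}

\begin{proof}
By \eqref{pq}, $pe^{-2\int u}$ and $qe^{2\int u}$ are strictly increasing, so $p,q<0$ near $-\infty$. Let $r=-x$ and $\gamma=(1/4-\nu^2)^{1/2}$. For large $r$,
\[
\frac{d}{dr}(pq) = \Big(\frac12-\nu\Big)|q|+\Big(\frac12+\nu\Big)|p| \ge 2\gamma\sqrt{pq}.
\]
Hence $r-2u^2=|p|+|q| \ge 2\sqrt{pq} \ge \gamma r$ for large $r$. It follows that $H+1 \ge u^2(r-u^2-1) \ge ru^2/\beta$ for large $r$, with $\beta=2/(1+\gamma/2)<2$. By \eqref{H}, $dH/dr \le \beta(H+1)/r$. Therefore $H+1=O(r^\beta)$ and $u^2=O(r^{\beta-1})$, and Lemma \ref{lem:all}(2) applies.
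\end{proof}

\begin{lem} \label{lem:trace}
A profile $u$ with a trace is bounded. Moreover, $\sup_{x\ge0}|u|$ is controlled by any bound on $|\nu|$ and $\|u\|_{C^1([0,1])}$. If $\e=-1$, then $|\nu|<1/2$, and each of $p,q$ has a single zero, is negative to its left and is positive to its right.
\end{lem}

\begin{proof}
For every test function $\phi$, the integral $\int u(x)\phi(x/\lambda)\,dx$ stays bounded as $\lambda\to+\infty$. A continuous function without zeros on an interval has a constant sign there. Consequently,
\begin{equation} \label{notrace}
\text{$|x|^{1/2}|u(x)|$ is not bounded away from $0$ near $+\infty$, nor near $-\infty$.}
\end{equation}

\emph{The case $\e=1$.} By Lemma \ref{lem:all}, $u$ is bounded on $(-\infty,0]$. If $H<-1$ at some point, then $xu^2+2|\nu u| \ge 1$ for all large $x$ by \eqref{H}, which contradicts \eqref{notrace}. So $H \ge -1$, and
\[
\int_0^\infty u^2 \le H(0)+1, \qquad u'^2 \le H(0)+\nu^2+\frac{(x+1)^2}{4} \quad \text{for } x \ge 0.
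\]
Suppose that $|u|$ has a local maximum at some $x \ge 1+2|\nu|$, with $|u(x)| \ge 1$. Then \eqref{PII} gives $2u(x)^2 \ge x-|\nu| \ge x/2$. By the bound on $u'$, we have $|u| \ge \sqrt x/4$ on an interval of length at least $x^{-1/2}/C$. The bound on $\int u^2$ then forces $x \le X$, for some controlled $X$.

There is a point $X'\in[X,X+H(0)+2]$ where $|u|<1$, and $\liminf_{+\infty}|u|=0$. Hence $|u| \le 1$ on $[X',+\infty)$. On $[0,X']$ we integrate the bound on $u'$.

\medskip

\emph{The case $\e=-1$.} Suppose that $u>1$ and $u'>0$ at some point $x \ge |\nu|$. Then $u'' \ge 2u^3$ from there on, and $u$ blows up, which is excluded. The same applies to $-u$. So $|u| \le \max(1,|u(|\nu|)|)$ on $[|\nu|,+\infty)$. By Lemma \ref{lem:right}, $u$ and $u'$ tend to $0$ at $+\infty$, so $p,q>0$ for large $x$.

Assume that $q>0$ on $\R$. Then $v(r)=u(-r)$ satisfies $v'>r/2-v^2$, so $v'>1$ whenever $r \ge 4$ and $|v| \le 1$. Thus either $v<-1$ on $[4,+\infty)$, or $v \ge 1$ for large $r$. Both contradict \eqref{notrace}, so $q$ vanishes somewhere.

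The derivative of $qe^{2\int u}$ has the sign of $1/2+\nu$, and $q>0$ near $+\infty$. Hence $\nu>-1/2$, and $q$ has the stated signs. By symmetry, $\nu<1/2$ and $p$ has the stated signs. Lemma \ref{lem:trap} now shows that $u$ is bounded near $-\infty$.
\end{proof}

Bounded profiles with the same $\nu$ can be ordered, as follows.

\begin{lem} \label{lem:order}
Let $u_1\ne u_2$ be bounded profiles with the same $\nu$.
\begin{enumerate}
\item If $|u_1|,|u_2| \le K$ on $[x_0,+\infty)$ and $x_0 \ge 6K^2+1$, then $u_1-u_2$ has no zero on $[x_0,+\infty)$. We write $u_1\succ u_2$ if it is positive there.
\item If $\e=-1$ and $u_1\succ u_2$, then $q_2 \le \max(q_1,0)$ and $p_1 \le \max(p_2,0)$ on $\R$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The difference $\delta=u_1-u_2$ solves $\delta''=Q\delta$, with $Q=x-2\e(u_1^2+u_1u_2+u_2^2) \ge 1$ on $[x_0,+\infty)$. So $\delta^2$ is convex and bounded there, hence nonincreasing. A zero would force $\delta=0$ on a half line, and so $u_1=u_2$.

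(2) On $[x_0,+\infty)$ we have $(\delta'+\delta)' \ge \delta'+\delta$. As $\delta$ is bounded, this implies $\delta'+\delta \le 0$. Since $u_1,u_2\to0$,
\[
q_1-q_2=-\delta'+(u_1+u_2)\delta>0 \quad \text{for large } x.
\]
Let $(x_*,+\infty)$ be the largest half line on which $\delta>0$ and $q_1>q_2>0$. By Lemma \ref{lem:trace}, $x_*$ is finite. On this half line,
\begin{gather*}
\big(\delta e^{-\int(u_1+u_2)}\big)'=-(q_1-q_2)e^{-\int(u_1+u_2)}<0, \\
\Big(\ln\frac{q_1}{q_2}\Big)'=-2\delta+\Big(\frac12+\nu\Big)\Big(\frac1{q_1}-\frac1{q_2}\Big)<0.
\end{gather*}
Hence $\delta(x_*)>0$, and $q_2(x_*)>0$ would imply $q_1(x_*)>q_2(x_*)$, against maximality. So $x_*$ is the zero of $q_2$, and $q_2 \le 0$ on $(-\infty,x_*]$. This proves the first inequality. The second follows by symmetry.
\end{proof}

\subsection{Matching the asymptotics}

We now recall the results on Ablowitz-Segur solutions that we need. Let
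\[
\q P_1=\R^2, \qquad \q P_{-1}=\{(\nu,\sigma)\in\R^2 : |\nu|<1/2,\ |\sigma|<\cos\pi\nu\}.
\]
For $(\nu,\sigma)\in\q P_\e$, set
\begin{equation} \label{kappa2}
\kappa=\sigma-i\sinh\pi\nu \quad \text{if } \e=1, \qquad \kappa=\sigma-i\sin\pi\nu \quad \text{if } \e=-1,
\end{equation}
and $b=\frac1{2\pi}\ln(1+\e|\kappa|^2)$.

\begin{thm}[{Dai and Hu \cite[Theorems 2 and 3]{DH17}, Kokocki \cite[Theorems 1.1 and 1.2]{Ko20}}] \label{th:AS}
For $(\nu,\sigma)\in\q P_\e$, there is a bounded real solution $u_{\nu,\sigma}$ to \eqref{PII} on $\R$, with $u_{0,0}=0$, which has the following properties. If $\kappa\ne0$, then as $x\to-\infty$,
\begin{gather}
u_{\nu,\sigma}(x)=\frac{\sqrt{2\e b}}{|x|^{1/4}}\cos\Big(\frac23|x|^{3/2}+\frac32b\ln|x|+\phi\Big)+O(|x|^{-1}), \label{AS} \\
\text{where} \quad \phi=3b\ln2+\arg\Gamma(1-ib)-\frac\pi4-\arg\kappa. \nonumber
\end{gather}
The integral $I=\lim_{L\to+\infty}\int_{-L}^Lu_{\nu,\sigma}$ satisfies
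\begin{equation} \label{total}
e^{iI}=\frac{\cosh\pi\nu+i\sigma}{(\cosh^2\pi\nu+\sigma^2)^{1/2}} \quad \text{if } \e=1, \qquad \tanh I=\frac{\sigma}{\cos\pi\nu} \quad \text{if } \e=-1.
\end{equation}
\end{thm}

In the notation of those papers, $u_{\nu,\sigma}$ is the real solution with parameters $(\alpha,k)=(\nu,\sigma)$ when $\e=-1$. When $\e=1$, $iu_{\nu,\sigma}$ is the purely imaginary solution with parameters $(i\nu,i\sigma)$. In both cases their $d^2$ equals $-2b$. We merged their two phase formulas by using $\Gamma(1-ib)=-ib\,\Gamma(-ib)$. The limit $I$ exists in both cases by \eqref{mean}.

\begin{lem} \label{lem:match}
The map $(\nu,\sigma)\mapsto u_{\nu,\sigma}$ is continuous in $C^1_{\mathrm{loc}}(\R)$ and locally bounded in $L^\infty(\R)$. The induced map $(\nu,\sigma)\mapsto(c,\alpha)$ is a real analytic diffeomorphism from $\q P_\e$ onto $\Omega_\e$. For these profiles, the constants $b$ and $A$ in \eqref{Ag} are given by \eqref{def:kappa}--\eqref{def:A}.
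\end{lem}

\begin{proof}
We have $|x|=3^{2/3}\eta^2$ and $s=\frac23|x|^{3/2}$. So \eqref{AS} reads
\[
f(s)=2\sqrt{\e b/3}\,\cos\big(s+b\ln s+b\ln(3/2)+\phi\big)+o(1).
\]
Comparing with \eqref{def:g}, we get $g=\sqrt{\e b/3}\,(3/2)^{-ib}e^{-i\phi}$. In particular $3\e|g|^2=b$, and \eqref{Ag} gives
\[
A=\sqrt{4\pi\e b}\;24^{-ib}\,e^{i\arg\Gamma(1+ib)}\,e^{i\arg\kappa}.
\]
This has the same modulus and argument as the expression in \eqref{def:A}, with $\kappa$ given by \eqref{kappa2}. That expression is also valid when $\kappa=0$.

Hence $g$ is a continuous function of $(\nu,\sigma)$. Locally in $(\nu,\sigma)$ we can use a single $K$ in Proposition \ref{prop:left}. So $u_{\nu,\sigma}$ is uniformly bounded on a fixed left half line, and its Cauchy data at a fixed point of that half line are continuous. Continuity in $C^1_{\mathrm{loc}}(\R)$ follows. These profiles have a trace by Proposition \ref{prop:fourier}, so Lemma \ref{lem:trace} gives the local bound in $L^\infty(\R)$.

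The error in \eqref{mean} is then locally uniform, so $I=c/\sqrt2$ is continuous on $\q P_\e$. If $\e=1$, the continuous function $I-\arctan(\sigma/\cosh\pi\nu)$ takes values in $2\pi\ZZ$ and vanishes at the origin, so it is zero. Thus $\nu=-3\alpha/\sqrt2$ and
\[
\sigma=\cosh(\pi\nu)\tan\frac{c}{\sqrt2} \ \text{ with } |c|<\frac{\pi}{\sqrt2} \quad (\e=1), \qquad
\sigma=\cos(\pi\nu)\tanh\frac{c}{\sqrt2} \quad (\e=-1).
\]
This defines a real analytic diffeomorphism between $\Omega_\e$ and $\q P_\e$. Since $\zeta/\sqrt2=c/\sqrt2-i\pi\nu$, the addition formulas turn \eqref{kappa2} into \eqref{def:kappa}.
\end{proof}

\subsection{Proofs of the main results}

One step is left: there are no other bounded profiles.

\begin{prop} \label{prop:unique}
Every bounded profile is one of the $u_{\nu,\sigma}$, $(\nu,\sigma)\in\q P_\e$.
\end{prop}

\begin{proof}
Let $u$ be a bounded profile with parameter $\nu$. By Proposition \ref{prop:fourier} and Lemma \ref{lem:trace}, the set $\q J=\{\sigma:(\nu,\sigma)\in\q P_\e\}$ is an open interval containing $0$. Write $u_\sigma=u_{\nu,\sigma}$. These profiles are pairwise distinct by Lemma \ref{lem:match}. Suppose that $u$ is none of them.

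By Lemmas \ref{lem:order} and \ref{lem:match}, when $\sigma,\sigma'$ stay in a compact subset of $\q J$, the order between $u$, $u_\sigma$ and $u_{\sigma'}$ can be read from their values at a single point. These values are continuous in $\sigma,\sigma'$. By connectedness, $\sigma\mapsto u_\sigma$ is strictly monotone for $\succ$, and $u$ lies on the same side of all the $u_\sigma$. We assume that $u\succ u_\sigma$ for all $\sigma$, the other case being symmetric. Then there is a sequence $\sigma_j$, tending to an end of $\q J$, such that
\[
u\succ u_{\sigma_j}\succ u_0.
\]
At both ends of $\q J$ we have $|b|\to\infty$, so
\begin{equation} \label{ginfty}
|g(u_{\sigma_j})|\to+\infty.
\end{equation}
We claim that a subsequence of $u_{\sigma_j}$ converges in $C^1_{\mathrm{loc}}(\R)$ to an oscillatory profile.

\medskip

\emph{The case $\e=1$.} Let $K$ bound $|u|$ and $|u_0|$, and let $x_0=6K^2+1$. Then $u_0<u_{\sigma_j}<u$ on $[x_0,+\infty)$. Otherwise, let $x_1 \ge x_0$ be the last point where an equality occurs. The three functions are bounded by $K$ on $[x_1,+\infty)$, which contradicts Lemma \ref{lem:order}(1).

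So $u_{\sigma_j}$ and $u_{\sigma_j}''$ are uniformly bounded on $[x_0,x_0+1]$, and the Cauchy data at $x_0$ converge along a subsequence. All real solutions to \eqref{PII} are global, by Gronwall's lemma applied to $1+u^2+u^4+u'^2$. The limit is thus a profile, and it is oscillatory by Lemma \ref{lem:all}(2).

\medskip

\emph{The case $\e=-1$.} By Lemma \ref{lem:order}(2), $q_{\sigma_j} \le \max(q,0)$ and $p_{\sigma_j} \le \max(p_0,0)$ on $\R$. Since
\[
u_{\sigma_j}^2+|u_{\sigma_j}'|+\frac x2=\max(p_{\sigma_j},q_{\sigma_j}),
\]
the sequence is bounded in $C^1_{\mathrm{loc}}$, hence in $C^2_{\mathrm{loc}}$ by \eqref{PII}. A subsequence converges in $C^1_{\mathrm{loc}}$ to a profile. As $q$ and $p_0$ are negative near $-\infty$, this profile satisfies the assumptions of Lemma \ref{lem:trap}, so it is oscillatory.

\medskip

This proves the claim. Choose $K \ge |\alpha|$ and $s_0 \ge s_K$ such that the limit profile satisfies $|Z(s_0)|<K-1$. The same inequality holds for large $j$ along the subsequence. Lemma \ref{lem:all}(1) then gives $|g(u_{\sigma_j})| \le K$, which contradicts \eqref{ginfty}.
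\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
By Proposition \ref{prop:unique} and Lemma \ref{lem:match}, the bounded profiles are in bijection with $\Omega_\e$, and the constants \eqref{Ag} are those in \eqref{def:A} and \eqref{def:aB}. The result is then Proposition \ref{prop:fourier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Part (1) follows from Proposition \ref{prop:fourier}, Lemma \ref{lem:trace} and the bijection just mentioned.

For (3), Lemma \ref{lem:match} and \eqref{kappa2} show that $(c,\alpha)\mapsto\kappa$ is a real analytic diffeomorphism from $\Omega_\e$ onto $\{1+\e|\kappa|^2>0\}$. On this set $\kappa\mapsto A$ is real analytic. Its inverse is defined and real analytic on $\C$, namely
\[
\kappa=\frac{e^{\pi b/2}\,24^{ib}}{\sqrt2\,\Gamma(1+ib)}\,A, \qquad b=\frac{\e|A|^2}{4\pi}.
\]

We turn to (2). Let $(c,\alpha)$ range over a compact subset of $\Omega_\e$. By Lemma \ref{lem:match}, we can use a single $K$ in Proposition \ref{prop:fourier}. Also $M\lesssim|A|$, by (3) and because $A$ vanishes at $(0,0)$. Define $z$ by \eqref{asymp}. By \eqref{low}, $z(0^+)=c+3\pi i\alpha$, and $z,z'$ are $O(|A|)$ on $(0,2]$.

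From \eqref{An0} we get $A_{1,0}=A$ and $A_{3,0}=B$. So \eqref{high} with $N=2$ and $\ell=0,1$ gives, for $\xi \ge 2$,
\begin{align*}
z(\xi) &= A_{1,1}\,\xi^{ia-3}+A_{2,0}\,\xi^{2ia-9/2}e^{-3i\xi^3/4}+O(|A|\xi^{-6}), \\
z'(\xi) &= -\frac{9i}{4}A_{2,0}\,\xi^{2ia-5/2}e^{-3i\xi^3/4}+O(|A|\xi^{-4}).
\end{align*}
Hence $\|z\|_{Z^{3/2}}\lesssim|A|$. If $\alpha=0$, then $A_{2,0}=0$ and $\|z\|_{Z^3}\lesssim|A|$.

It remains to see that these exponents are optimal. If $\alpha\ne0$, then $A\ne0$ and $A_{2,0}\ne0$, so $\xi^{5/2}|z'|$ has a positive limit. If $\alpha=0$ and $V\ne0$, then $A \ne 0$, and \eqref{high} with $N=3$ gives
\[
\xi^4z'(\xi)=\sum_{n=1,3,5}C_n\,\xi^{ina}e^{i(n^{-2}-1)\xi^3}+o(1), \qquad C_5=-\frac{72i}{25}A_{5,0}\ne0.
\]
In the variable $\xi^3$, the squared modulus of this sum has mean value $\sum|C_n|^2>0$. So $\xi^4z'$ does not tend to $0$, and $z\notin Z^{k'}$ for $k'>3$.
\end{proof}

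\end{document}
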